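\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\mst}{\textsf{mst}}
\newcommand{\Suv}{\mathcal{S}_{uv}}

\title{\textbf{A Short Proof of the Characterization of\\Submodular Spanning Tree Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{spanning tree game} charges each coalition the weight of a minimum spanning tree joining its members to a root. Koh and Sanit\`a characterized the submodular games of this kind by two conditions that can be checked in polynomial time.

We give a short, self-contained proof of their theorem. It counts connected components in the subgraphs formed by the edges up to a given weight, and it needs neither tree exchanges nor a reduction to holes and diamonds. The proof also shows that submodularity is decided by an explicit list of $O(n^4)$ submodular inequalities, where $n$ is the number of vertices.
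\end{abstract}

\section{Introduction}

A \emph{cooperative cost game} consists of a finite set $N$ of players and a function $\nu:2^N\to\mathbb R$ with $\nu(\emptyset)=0$, which gives the cost of serving each coalition on its own. The game is \emph{submodular} if
\[
\nu(A)+\nu(B)\ \ge\ \nu(A\cup B)+\nu(A\cap B)\qquad\text{for all } A,B\subseteq N.
\]
Costs are particularly easy to share in such games. For instance, charging the players their marginal costs, in any order, gives an allocation in the \emph{core}, meaning that no coalition would pay less by leaving \cite{Shapley}. The definition involves exponentially many inequalities, so for a concisely described game it is not clear how to test it.

The \emph{spanning tree game} \cite{Bird,ClausKleitman} is described by a complete graph $G=(V,E)$ on $V=N\cup\{r\}$, with a root $r\notin N$ and edge weights $w:E\to\mathbb R$. A coalition $A$ pays for a minimum spanning tree on $A\cup\{r\}$. The core of this game is never empty \cite{GranotHuberman}, but the game need not be submodular, and deciding whether an allocation lies in the core is coNP-hard \cite{Faigle}. Kobayashi and Okamoto \cite{KO} characterized the submodular instances with two distinct weights, and suspected that recognition is coNP-complete in general. Koh and Sanit\`a \cite{KS} then found a polynomial time characterization for arbitrary weights. It forbids so-called \emph{violated cycles}, and it imposes one inequality for each \emph{candidate edge}.

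Their proof, the only one known to us, spends most of its effort on the cycles.\footnote{Comparisons with \cite{KS}, and its lemma numbers, refer to the arXiv version.} It estimates minimum spanning trees in seven configurations of holes and diamonds, and then reduces every violated cycle to one of these through a minimal counterexample and two auxiliary claims. For the converse, it tracks how a minimum spanning tree is repaired when vertices are deleted. The recognition algorithm searches for the holes and diamonds.

\medskip
\noindent\textbf{Results and techniques.}
We reprove the theorem of Koh and Sanit\`a in full, including its algorithmic part (Theorem~\ref{thm:main}). Two observations replace the steps just described.

The first, in Section~\ref{sec:prelim}, concerns the inequality for adding two players $u,v$ to a set $S$. Suppose that some vertex of $S$ is joined to $u$ and $v$ by edges no heavier than $uv$. Then the inequality fails precisely when, after discarding the edges above some weight, two components of $S$ are each attached to both $u$ and $v$. This criterion involves only connectivity, and two such components immediately give a violated cycle.

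The second, in Section~\ref{sec:cycles}, is that a single construction turns any violated cycle into two such components. We pick a vertex $a$ of the cycle that is not adjacent to the root, and let $S$ consist of \emph{all} vertices not adjacent to $a$. Then $\{a\}$ is one component and an arc of the cycle lies in another, wherever the root happens to be. There are only $O(|V|^2)$ sets of this form, so the construction also yields the algorithm. Sections~\ref{sec:candidate} and~\ref{sec:main} complete the proof with one identity and an extremal choice.

Several ingredients come from earlier work. Writing the weight of a minimum spanning tree as a sum over weight levels is a classical consequence of Kruskal's algorithm \cite{Kruskal}; Norde, Moretti and Tijs \cite{NMT} used such a decomposition for spanning tree games. A link between convex games and cycles that induce cliques appears already in \cite{NB}. The definitions in Sections~\ref{sec:cycles} and~\ref{sec:candidate} are those of \cite{KS}, and Lemma~\ref{lem:zero} is their Lemma~5 with a different proof. Our proof of Lemma~\ref{lem:cycle} shares some local moves with theirs: taking the lowest level with a violated cycle, walking along the cycle to first neighbors, splitting it at a chord, and forming a $4$-cycle through the root. Lemma~\ref{lem:split} and its use are a condensed form of their Lemma~6, and we claim no new idea there.

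\section{Preliminaries and notation}
\label{sec:prelim}

We mostly keep the notation of \cite{KS}, and abbreviate $X\cup\{x\}$ to $X+x$. Let $n=|V|$. For nonempty $X\subseteq V$, the minimum weight of a spanning tree of $G[X]$ is $\mst(X)$. For distinct $u,v\in N$, let $\Suv$ consist of the sets $S$ with $r\in S\subseteq V\setminus\{u,v\}$, and for these sets put
\[
f_{uv}(S):=\mst(S+u)+\mst(S+v)-\mst(S)-\mst(S+u+v).
\]
By the standard local form of submodularity \cite[Theorem 44.1]{Schrijver}, the game is submodular if and only if $f_{uv}(S)\ge0$ for all distinct $u,v\in N$ and all $S\in\Suv$.

Let $w_1<\dots<w_k$ be the distinct values of $w$. The graph $G_i$ has vertex set $V$ and contains the edges of weight at most $w_i$. We write $N_i(a)$ for the set of neighbors of $a$ in $G_i$, so $a\notin N_i(a)$, and $c_i(X)$ for the number of components of $G_i[X]$.

Run Kruskal's algorithm on $G[X]$. Once it has examined the edges of weight at most $w_i$, its forest has $c_i(X)$ components. Hence the final tree has exactly $c_i(X)-1$ edges heavier than $w_i$. Summing $w(e)=w_1+\sum_{i:\,w_i<w(e)}(w_{i+1}-w_i)$ over the edges of this tree gives
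\begin{equation}\label{eq:kruskal}
\mst(X)=w_1(|X|-1)+\sum_{i<k}(w_{i+1}-w_i)\bigl(c_i(X)-1\bigr).
\end{equation}

A vertex $s\notin\{u,v\}$ is a \emph{bypass} of $uv$ if $\max\{w(su),w(sv)\}\le w(uv)$. Given $u,v$ and $S\in\Suv$, a component of $G_i[S]$ is \emph{shared} if it meets both $N_i(u)$ and $N_i(v)$. The next lemma translates submodular inequalities into statements about shared components.

\begin{lemma}\label{lem:count}
Let $S\in\Suv$ contain a bypass of $uv$. Then $f_{uv}(S)\le0$, and the inequality is strict if and only if $G_i[S]$ has at least two shared components for some $i<k$.
\end{lemma}

\begin{proof}
By \eqref{eq:kruskal}, we have $f_{uv}(S)=\sum_{i<k}(w_{i+1}-w_i)\,d_i$, where
\[
d_i:=c_i(S+u)+c_i(S+v)-c_i(S)-c_i(S+u+v).
\]
Fix $i$. Among the $c$ components of $G_i[S]$, suppose that $p$ meet $N_i(u)$, that $q$ meet $N_i(v)$, and that $m$ are shared. Then
\[
c_i(S+u)=c-p+1,\qquad c_i(S+v)=c-q+1,\qquad c_i(S+u+v)=c-(p+q-m)+\varepsilon,
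\]
where $\varepsilon\in\{1,2\}$ counts the components of $G_i[S+u+v]$ that meet $\{u,v\}$. Thus $d_i=2-m-\varepsilon$.

If $m\ge1$, then $\varepsilon=1$ and $d_i=1-m$. If $m=0$, then $uv$ is not an edge of $G_i$, since otherwise the bypass would lie in a shared component. In this case $\varepsilon=2$ and $d_i=0$. So $d_i\le0$ for every $i$, with strict inequality exactly when $m\ge2$.
\end{proof}

\section{Violated cycles}
\label{sec:cycles}

This section shows that violated cycles exist exactly when $f_{uv}(S)<0$ for some set $S$ containing a bypass of $uv$. Two distinct vertices of a cycle divide it into two paths, which we call \emph{arcs}. A \emph{chord} of a cycle in $G_i$ is an edge of $G_i$ joining two non-consecutive vertices of the cycle. A vertex is \emph{remote} in $G_i$ if it is neither $r$ nor a neighbor of $r$ in $G_i$.

\begin{definition}
A cycle $C$ in $G_i$ is \emph{well-covered} if, for every chord $xy$, one of the two $x$-$y$ arcs has no edge heavier than $xy$. It is \emph{violated} in $G_i$ if, in addition, it contains two vertices that are non-adjacent in $G_i$, and it contains a vertex that is remote in $G_i$.
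\end{definition}

We first convert a violated cycle into a failed inequality of a special form.

\begin{lemma}\label{lem:cycle}
Suppose that one of $G_1,\dots,G_{k-1}$ has a violated cycle. Then there are $i<k$ and distinct $a,u,v\in N$ such that $S:=V\setminus N_i(a)$ belongs to $\Suv$, contains a bypass of $uv$, and satisfies $f_{uv}(S)<0$.
\end{lemma}

\begin{proof}
Take the least $i$ for which $G_i$ has a violated cycle $C$. Adjacency and remoteness refer to $G_i$ unless another graph is named.

\medskip
\noindent\emph{Choosing $a$.}
We may assume that $C$ contains two non-adjacent vertices $a,b$ with $a$ remote. Indeed, suppose it does not. Let $z$ be a remote vertex of $C$, and let $x,y$ be non-adjacent vertices of $C$. Then neither $x$ nor $y$ is remote, and both are adjacent to $z$. As $z$ is remote, both differ from $r$, so both are adjacent to $r$. Now $zxry$ is a chordless $4$-cycle, which is violated. We use it as $C$, with $a=z$ and $b=r$.

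\medskip
\noindent\emph{Finding two shared components.}
The set $S=V\setminus N_i(a)$ contains $a$, $b$ and $r$. Walk from $b$ along $C$ in each direction, and let $u$ and $v$ be the first vertices of $N_i(a)$ encountered (Figure~\ref{fig:cycle}). Each walk stops before reaching $a$. So $u$ and $v$ are distinct, one $u$-$v$ arc has $a$ in its interior, and the other has $b$ in its interior. Since $u,v\notin S$ and $r\in S$, we have $u,v\in N$ and $S\in\Suv$.

The vertex $a$ is isolated in $G_i[S]$, so $\{a\}$ is a shared component. The interior of the $u$-$v$ arc through $b$ is contained in $S$, and it lies in a second shared component. By Lemma~\ref{lem:count}, it remains only to find a bypass of $uv$ in $S$.

\medskip
\noindent\emph{Finding a bypass.}
Let $w(uv)=w_j$. If $j\ge i$, then $a$ is a bypass, so assume $j<i$. Then $uv$ is a chord of $C$, and hence one $u$-$v$ arc $P$ lies in $G_j$. The other arc $Q$ has an edge heavier than $w_j$. Otherwise $C$ would be a cycle of $G_j$, and it would be violated there because $G_j$ is a subgraph of $G_i$, contrary to the choice of $i$.

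The cycle $C'$ formed by $P$ and $uv$ is well-covered in $G_j$. To see this, let $e$ be a chord of $C'$ in $G_j$. It is also a chord of $C$, and one of its two arcs in $C$ contains $Q$, hence an edge heavier than $e$. So the other arc has no edge heavier than $e$. That arc is a subpath of $P$, and is therefore an arc of $C'$ too.

Since $j<i$, the cycle $C'$ is not violated in $G_j$. Thus either its vertices are pairwise adjacent in $G_j$, or none of them is remote in $G_j$. In the first case, whichever of $a,b$ lies on $P$ is a bypass of $uv$. In the second case, $r$ is a bypass. All three vertices belong to $S$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,draw,fill=white,inner sep=1.6pt}]
  \draw[line width=9pt,gray!30,line cap=round] (205:2.4 and 1) arc (205:335:2.4 and 1);
  \fill[gray!30] (0,1) circle (0.22);
  \draw[thick,black!60] (0,0) ellipse (2.4 and 1);
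  \node[dot,label={[label distance=3pt]above:$a$}] (a) at (0,1) {};
  \node[dot,label={[label distance=3pt]below:$b$}] (b) at (0,-1) {};
  \node[dot,label=left:$u$] (u) at (-2.4,0) {};
  \node[dot,label=right:$v$] (v) at (2.4,0) {};
  \draw (u) -- (a) -- (v);
  \draw[dashed] (a) -- (b);
\end{tikzpicture}
\caption{The cycle $C$ in Lemma~\ref{lem:cycle}. The dashed line marks a non-edge of $G_i$. The two shaded parts lie in different shared components of $G_i[S]$.}
\label{fig:cycle}
\end{figure}

In the opposite direction, two shared components give a violated cycle.

\begin{lemma}\label{lem:zero}
Suppose that none of $G_1,\dots,G_{k-1}$ has a violated cycle. If $S\in\Suv$ contains a bypass $s$ of $uv$, then $f_{uv}(S)=0$.
\end{lemma}

\begin{proof}
If not, then by Lemma~\ref{lem:count} some $G_i[S]$ with $i<k$ has two shared components $A$ and $B$. Let $P_A$ be a shortest $u$-$v$ path in $G_i$ whose interior is nonempty and lies in $A$, and define $P_B$ likewise. If $uv$ is an edge of $G_i$, then $s$ is adjacent in $G_i$ to both $u$ and $v$; in that case we choose $A$ to be the component of $s$, and $P_A=usv$.

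The paths $P_A$ and $P_B$ form a cycle $C$. They are shortest, and $G_i$ has no edge between $A$ and $B$, so the only possible chord of $C$ is $uv$. If it is a chord, then the arc $usv$ has no edge heavier than $uv$. Hence $C$ is well-covered. It meets both $A$ and $B$, so it contains two non-adjacent vertices. Finally, $r\in S$, and at least one of $A,B$ is not the component of $r$. All vertices of that component are remote. Thus $C$ is violated in $G_i$, a contradiction.
\end{proof}

\section{Candidate edges and expensive neighborhood}
\label{sec:candidate}

We turn to the sets that contain no bypass of $uv$. These are the subsets of the following set.

\begin{definition}
The \emph{expensive neighborhood} of an edge $uv$ is
\[
\hat N(uv):=\bigl\{s\in V\setminus\{u,v\}:\ \max\{w(su),w(sv)\}>w(uv)\bigr\}.
\]
If it contains $r$, then $uv$ is a \emph{candidate edge}.
\end{definition}

For a candidate edge we have $u,v\in N$ and $\hat N(uv)\in\Suv$. The next lemma expresses $f_{uv}(S)$ through a heavier edge and a larger set.

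\begin{lemma}\label{lem:split}
Suppose that none of $G_1,\dots,G_{k-1}$ has a violated cycle. Let $S\in\Suv$ and $s\in\hat N(uv)\setminus S$, with $u,v$ named so that $w(us)\ge w(vs)$. Then $w(us)>w(uv)$ and
\[
f_{uv}(S)=f_{us}(S)+f_{uv}(S+s).
\]
\end{lemma}

\begin{proof}
Note that $s\in N$, because $r\in S$. The inequality $w(us)>w(uv)$ follows from $s\in\hat N(uv)$. Together with $w(us)\ge w(vs)$, it shows that $v$ is a bypass of $us$. Hence $f_{us}(S+v)=0$ by Lemma~\ref{lem:zero}. It remains to observe that
\[
f_{uv}(S)+f_{us}(S+v)=f_{us}(S)+f_{uv}(S+s),
\]
since both sides expand to $\mst(S+u)-\mst(S)+\mst(S+v+s)-\mst(S+u+v+s)$.
\end{proof}

\section{Characterization of submodularity}
\label{sec:main}

The lemmas now combine to give the theorem.

\begin{theorem}[Koh and Sanit\`a \cite{KS}]\label{thm:main}
The following two conditions are together necessary and sufficient for the spanning tree game on $G$ to be submodular:
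\begin{enumerate}
\item[(i)] no graph $G_i$ with $i<k$ has a violated cycle;
\item[(ii)] $f_{uv}(\hat N(uv))\ge0$ whenever $uv$ is a candidate edge.
\end{enumerate}
Each condition can be checked in polynomial time.
\end{theorem}

\begin{proof}
A submodular game satisfies (i) by Lemma~\ref{lem:cycle}. It satisfies (ii) because all values $f_{uv}(S)$ are nonnegative.

Conversely, assume (i) and (ii), and suppose that $f_{uv}(S)<0$ for some $u,v$ and $S\in\Suv$. Choose such a triple with $w(uv)$ as large as possible and, subject to this, with $|S|$ as large as possible. By Lemma~\ref{lem:zero}, we have $S\subseteq\hat N(uv)$. As $r\in S$, the edge $uv$ is a candidate edge, so $S\ne\hat N(uv)$ by (ii). Pick $s\in\hat N(uv)\setminus S$. After exchanging the names of $u$ and $v$ if necessary, Lemma~\ref{lem:split} gives
\[
f_{uv}(S)=f_{us}(S)+f_{uv}(S+s),\qquad w(us)>w(uv).
\]
The first summand is nonnegative by the maximality of $w(uv)$, and the second by the maximality of $|S|$. This contradicts $f_{uv}(S)<0$.

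For the running time, one value $f_{uv}(S)$ costs four minimum spanning tree computations. Condition (ii) asks for $O(n^2)$ such values. By Lemmas~\ref{lem:cycle} and~\ref{lem:zero}, condition (i) holds if and only if $f_{uv}(S)\ge0$ for all distinct $u,v\in N$ and all sets $S=V\setminus N_i(a)$ that belong to $\Suv$ and contain a bypass of $uv$. For fixed $a$, the sets $N_i(a)$ are nested, so at most $n$ of them are distinct. Hence $O(n^4)$ values suffice to check (i).
\end{proof}

The last paragraph of the proof gives a form of the characterization that does not mention cycles.

\begin{corollary}
The spanning tree game on $G$ is submodular if and only if $f_{uv}(S)\ge0$ for all distinct $u,v\in N$ and every $S\in\Suv$ that equals $\hat N(uv)$ or has the form $V\setminus N_i(a)$ with $a\in N$ and $i<k$. These are $O(n^4)$ inequalities.
\end{corollary}

\begin{proof}
The inequalities are necessary for submodularity. Conversely, they include (ii), and they imply (i) by Lemma~\ref{lem:cycle}. They were counted in the proof of Theorem~\ref{thm:main}.
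\end{proof}

\end{document}
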